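# Semisimplicity and abelian envelopes of Knop's tensor categories: necessary and sufficient conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Knop attached a rigid symmetric monoidal category $\mathcal T(\mathcal A,\delta)$ to a regular category $\mathcal A$ with a degree function $\delta$. He decided when it is semisimple, assuming that $\mathcal A$ is exact and Mal'cev and that the characteristic is zero. We decide this without any of the three assumptions. In the same generality we decide when $\mathcal T(\mathcal A,\delta)$ has an abelian envelope with the quotient property. For countable exact Mal'cev categories over $\mathbb C$, the same criterion decides whether there is any abelian envelope.

## 1. Introduction

### 1.1. Setting

Let $K$ be a field. Let $\mathcal A$ be an essentially small regular category in the sense of [K2]: adjoining a new strict initial object $\varnothing$ gives a finitely complete regular category. Regular epimorphisms are called *surjections*. We make three standing assumptions.

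- Each object $x$ has a finite poset $\mathrm{Sub}(x)$ of subobjects. Its Möbius function is $\mu$.
- The terminal object $1$ has no proper subobject. This is the usual normalisation $\mathrm{End}(\mathbf 1)=K$.
- Some object is not terminal.

The category $\mathcal A$ is *exact* if every equivalence relation is a kernel pair. It is *Mal'cev* if every relation $\sim$ is difunctional, meaning that $\xi\sim q$, $p\sim q$ and $p\sim\eta$ imply $\xi\sim\eta$.

A *degree function* $\delta$ assigns an element of $K$ to each surjection. It is $1$ on identities, multiplicative, and invariant under pullback. The category $\mathcal T=\mathcal T(\mathcal A,\delta)$ is the pseudo-abelian hull of the following category. The objects are symbols $[x]$ with $x\in\mathcal A$. The space $\mathrm{Hom}([x],[y])$ has basis $\mathrm{Sub}(x\times y)$, and
$$sr=\delta(r\times_y s\to s\circ r)\cdot(s\circ r).$$
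Here $s\circ r$ is the composite relation, and $\varnothing$ is read as $0$. The tensor product is $[x]\otimes[y]=[x\times y]$.

For a surjection $e:x\to y$ put
$$\omega(e)=\sum_{v\subseteq x,\ e(v)=y}\mu(v,x)\,\delta(v\to y),\qquad \omega(x)=\omega(x\to1).$$

A *tensor category* is a $K$-linear abelian rigid symmetric monoidal category with $\mathrm{End}(\mathbf 1)=K$. As in [Co], finite length is not required. An *abelian envelope* of $\mathcal T$ is a faithful tensor functor $\mathcal T\to\mathcal C$ to a tensor category with the following property: for each tensor category $\mathcal D$, restriction is an equivalence from exact tensor functors $\mathcal C\to\mathcal D$ to faithful tensor functors $\mathcal T\to\mathcal D$. It has the *quotient property* if $\mathcal T\to\mathcal C$ is full and every object of $\mathcal C$ is a quotient of an object of $\mathcal T$. A morphism $f$ is *split* if $fgf=f$ for some $g$.

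### 1.2. Previous results

Extending Deligne's work [De], Knop [K1] proved that $\mathcal T$ is semisimple when $\mathcal A$ is abelian, $\operatorname{char}K=0$, and no parameter is singular. The strongest general result so far is his later theorem; see [FM, §2.3] for a recent account. Let $\mathcal N$ be the ideal of negligible morphisms.

**Theorem K** ([K2, Theorem 6.1 and §8]). *Let $\mathcal A$ be exact and Mal'cev, and let $\operatorname{char}K=0$. Then $\mathcal T/\mathcal N$ is a semisimple tensor category. One has $\mathcal N=0$ if and only if $\omega(x)\neq0$ for all $x$. In that case the simple objects correspond to the isomorphism classes of pairs $(x,\pi)$, with $\pi$ an irreducible representation of $\mathrm{Aut}(x)$.*

Of exactness and the Mal'cev condition, Knop writes that "it is not clear whether they are required" [K2, §1]. Snowden [S1, S2] gave particular non-Mal'cev examples for which $\mathcal N=0$ but $\mathcal T$ is not semisimple.

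When $\mathcal T$ is not semisimple, one asks for an abelian envelope. Existence is known for Deligne's category [CO]. It is also known under sufficient conditions involving quasi-regular measures or global splitting objects [HS, FLP, FHH, FM]. For exact Mal'cev $\mathcal A$ and algebraically closed $K$ of characteristic zero, Flake and Gruber [FG, Theorem A] embed $\mathcal T$ fully faithfully in a highest weight tensor category. They show that this is the abelian envelope *if one exists*. To our knowledge, no criterion on $(\mathcal A,\delta)$ for existence was known, even for abelian $\mathcal A$.

### 1.3. New results

Let $\theta$ be an equivalence relation on $x$, not necessarily a kernel pair. Put
$$\omega(\theta)=\sum_v\mu(v,x)\,\delta\big(\theta\cap(v\times v)\to v\big).$$
The sum is over the $v\subseteq x$ that meet every class, meaning that $\theta\cap(v\times x)\to x$ is surjective. If $\theta$ is the kernel pair of a surjection $e$, then $\omega(\theta)=\omega(e)$. Let $\mathcal A^{\rm ex}$ be the exact completion of $\mathcal A$ (§2.2). It is equivalent to $\mathcal A$ when $\mathcal A$ is exact.

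**Theorem A.** *For arbitrary $K$, $\mathcal A$ and $\delta$, the following are equivalent.*

1. *$\mathcal T$ is a semisimple tensor category.*
2. *Every morphism of $\mathcal T$ has a kernel.*
3. *$\operatorname{char}K=0$, $\mathcal A$ is Mal'cev, and $\omega(\theta)\ne0$ for every equivalence relation $\theta$.*

*In this case $\delta$ extends to $\mathcal A^{\rm ex}$ and $\mathcal T\simeq\mathcal T(\mathcal A^{\rm ex},\delta)$. The simple objects correspond to the pairs $(y,\pi)$ with $y\in\mathcal A^{\rm ex}$.*

Thus the Mal'cev condition is always necessary for semisimplicity. Exactness is not necessary, but it cannot simply be deleted from Theorem K (Example 9.1).

A surjection is *indecomposable* if it is neither invertible nor a composite of two non-invertible surjections. Call a surjection $e:u\to c$ *dominated* if there are an object $w$ and a surjection $w\times c\to u$ over $c$. Consider the condition

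> **(D)** Every indecomposable surjection $e$ with $\omega(e)=0$ is dominated.

**Theorem B.** *For arbitrary $K$, $\mathcal A$ and $\delta$, the following are equivalent.*

1. *$\mathcal T$ has an abelian envelope with the quotient property.*
2. *For each morphism $f$ of $\mathcal T$ there is an object $W\neq0$ such that $W\otimes f$ is split.*
3. *$\operatorname{char}K=0$, $\mathcal A$ is Mal'cev, and $\delta$ extends to a degree function on $\mathcal A^{\rm ex}$ that satisfies (D).*

**Theorem C.** *Let $K=\mathbb C$, and let $\mathcal A$ be exact and Mal'cev with countably many isomorphism classes. Then $\mathcal T$ has an abelian envelope if and only if (D) holds.*

In the setting of [K1], $\mathcal A$ is abelian and there is one parameter $t_\varphi\in K$ for each simple object $m_\varphi$. Call $\varphi$ *bad* if $t_\varphi=0$ and there is a non-split exact sequence $0\to m_\varphi\to u\to c\to0$.

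**Corollary D.** *Let $\operatorname{char}K=0$. The category $\mathcal T(\mathcal A,K)$ of [K1] has an abelian envelope with the quotient property if and only if no $\varphi$ is bad. In particular, any number of parameters may take the singular values $1,q_\varphi,q_\varphi^2,\dots$ of [K1]. If $K=\mathbb C$, $\mathcal A$ has countably many isomorphism classes, and some $\varphi$ is bad, then there is no abelian envelope.*

We do not classify semisimplicity of $\mathcal T/\mathcal N$ when $\mathcal N\ne0$. Nor do we treat envelopes without the quotient property outside the setting of Theorem C.

## 2. Preliminaries

Arguments with elements below use only equality, conjunction and existential quantification. They are therefore valid in any regular category.

### 2.1. The Möbius basis

This calculus is essentially Knop's [K2, K3]. By induction, a product of relations is
$$r_n\cdots r_1=\delta(F\to r)\,r,\tag{2.1}$$
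where $F$ is the iterated fibre product and $r=r_n\circ\dots\circ r_1$.

For a morphism $\phi:x\to y$, define linear maps between the spans of $\mathrm{Sub}(x)$ and $\mathrm{Sub}(y)$ by
$$\phi_*v=\delta(v\to\phi v)\,\phi v,\qquad \phi^*t=\phi^{-1}t.$$
If $\phi$ is surjective, then $\phi^*$ is injective. We identify $\phi$ with its graph and write $\phi^{\mathsf T}$ for the transpose. In $\mathcal T$, postcomposition with $\phi$ is $(1\times\phi)_*$, postcomposition with $\phi^{\mathsf T}$ is $(1\times\phi)^*$, and precomposition with $\phi$ is $(\phi\times1)^*$.

Define a second basis $\langle v\rangle$ by $v=\sum_{t\subseteq v}\langle t\rangle$.

**Lemma 2.1.**

(a) *$\phi^*\langle t\rangle=\sum_{\phi v=t}\langle v\rangle$ and $\phi_*\langle v\rangle=\omega(v\to\phi v)\langle\phi v\rangle$.*

(b) *$\omega$ is multiplicative under composition.*

(c) *For surjections $e:u\to c$ and $\phi:c'\to c$, we have $\omega(e)=\sum_v\omega(v\to c')$. The sum is over the $v\subseteq u\times_cc'$ that surject onto both $u$ and $c'$.*

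(d) *For $r,s\subseteq x\times y$, the trace of $\langle s\rangle^{\mathsf T}\langle r\rangle$ is $\omega(r)$ if $r=s$, and $0$ otherwise.*

*Proof.* Möbius inversion gives $\delta(e)=\sum_{e(v)=y}\omega(v\to y)$ for every surjection $e:x\to y$.

(a) Summing the right side of the first formula over $t\subseteq t_0$ gives $\phi^{-1}t_0$. Summing the right side of the second over $v\subseteq v_0$ gives
$$\sum_{t\subseteq\phi v_0}\delta(v_0\cap\phi^{-1}t\to t)\langle t\rangle=\delta(v_0\to\phi v_0)\,\phi v_0.$$
Both formulas follow by inversion.

(b) This follows from (a), since $\phi\mapsto\phi_*$ respects composition.

(c) Let $e'$ and $\phi'$ be the projections of $u\times_cc'$ to $c'$ and $u$. Pullback invariance of $\delta$ gives $\phi^*e_*=e'_*\phi'^*$. Apply this to $\langle u\rangle$ and compare the coefficients of $\langle c'\rangle$.

(d) We have $\operatorname{tr}(s^{\mathsf T}r)=\delta(r\cap s\to1)=\sum_{v\subseteq r\cap s}\omega(v)$. Now invert. ∎

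For $v\subseteq x$, let $p_v\in\mathrm{End}([x])$ be the diagonal of $v$. Put $\pi_x=\sum_v\mu(v,x)p_v$. Composition with $p_v$ fixes $\langle s\rangle$ if the projection of $s$ to $x$ lies in $v$, and kills it otherwise. Hence **composition with $\pi_x$ fixes $\langle s\rangle$ if $s$ surjects onto $x$, and kills it otherwise.** In particular, $\pi_x$ is a nonzero idempotent, and $p_v\pi_x=0$ for $v\ne x$. Its image is denoted $[x]^*$.

### 2.2. Exact completion

We use the following standard facts [S2, §§2.3–2.4], applied after adjoining $\varnothing$ and then removing it. The category $\mathcal A^{\rm ex}$ is exact and has finite subobject posets. It contains $\mathcal A$ as a full subcategory closed under products and subobjects. The inclusion preserves finite limits and surjections. Every object of $\mathcal A^{\rm ex}$ has the form $x/\theta$ with $x\in\mathcal A$.

A *cover* is a surjection $p:s\to y$ in $\mathcal A^{\rm ex}$ with $s\in\mathcal A$. Define
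$$\delta(p)=\delta(s\times_yx\to x),$$
where $x\to y$ is any morphism with $x\in\mathcal A$. This does not depend on $x\to y$: compare with the choice $x=s$ by pulling both back to $x\times_ys$.

If $\mathcal A$ is Mal'cev, so is $\mathcal A^{\rm ex}$. Indeed, a relation is difunctional when its pullback along covers is.

We also use standard properties of exact Mal'cev categories [CKP]. Reflexive relations are equivalence relations. The equivalence relations on an object form a modular lattice, with $\alpha\vee\beta=\alpha\circ\beta$. Finally, Goursat's lemma holds: a subobject of $x\times y$ that surjects onto both factors equals $x\times_dy$ for a common quotient $d$.

## 3. A characterisation of Mal'cev categories

The next result needs no finiteness assumption.

**Proposition 3.1.** *A regular category is Mal'cev if and only if for every relation $G$ there is a relation $S$ with $G\circ S\circ G=G$.*

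*Proof.* In a Mal'cev category, take $S=G^{\mathsf T}$.

Conversely, let $\sim$ be a relation from $x$ to $y$. Define a relation $G$ from $x\times y\times(y\times x\times y)$ to $x\times y\times(x\times y\times x)$ as follows. It relates only tuples with the same first two entries. It relates $(p,q;a_1,a_2,a_3)$ to $(p,q;b_1,b_2,b_3)$ when
$$a_2\sim a_1,\quad p\sim a_3,\qquad b_3\sim b_2,\quad b_1\sim q,\qquad b_1\sim a_1,\quad a_2\sim b_2,\quad b_3\sim a_3 .$$
It is not $\varnothing$, since the relation $\sim$ maps diagonally into it. Choose $S$ with $G\circ S\circ G=G$.

Assume $\xi\sim q$, $p\sim q$ and $p\sim\eta$. We must show $\xi\sim\eta$. All tuples below begin with $(p,q)$, which we omit.

Put $a=(\eta,p,q)$ and $b=(p,q,\xi)$. Then $aGb$. So there are $a'$ and $b'$ with $aGb'$, $b'Sa'$ and $a'Gb$. The first and last of these give
$$b_3'\sim b_2',\quad b_1'\sim q,\quad b_1'\sim\eta,\quad p\sim b_2',\quad b_3'\sim q,$$
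$$a_2'\sim a_1',\quad p\sim a_3',\quad p\sim a_1',\quad a_2'\sim q,\quad \xi\sim a_3'.$$
Since $G\circ S\circ G\subseteq G$, we also have
$$a''Gb'\ \text{ and }\ a'Gb''\quad\Longrightarrow\quad a''Gb''.\tag{$*$}$$
We apply $(*)$ three times.

1. We have $aGb'$ and $a'G(a_2',q,\xi)$. Hence $aG(a_2',q,\xi)$, which gives $a_2'\sim\eta$.
2. We have $(\eta,p,b_2')Gb'$ and $a'Gb$. Hence $(\eta,p,b_2')Gb$, which gives $\xi\sim b_2'$.
3. By step 2, $(q,\xi,q)Gb'$. By step 1, $a'G(p,\eta,p)$. Hence $(q,\xi,q)G(p,\eta,p)$, which gives $\xi\sim\eta$. ∎

## 4. Locally split morphisms

Call $f:X\to Y$ in $\mathcal T$ *locally split* if there are $z\in\mathcal A$, a nonzero $\lambda:[z]\to\mathbf 1$, and $g:[z]\otimes Y\to X$ such that
$$f\,g\,(1\otimes f)=\lambda\otimes f.\tag{4.1}$$
Split morphisms are locally split, with $z=1$.

**Lemma 4.1.** *If $\mathcal T$ has an abelian envelope $\mathcal C$ with the quotient property, then every morphism of $\mathcal T$ is locally split.*

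*Proof.* Let $I$ be the image of $f$ in $\mathcal C$. The map $g\mapsto fgf$ on internal Homs factors as
$$\underline{\mathrm{Hom}}(Y,X)\to\underline{\mathrm{Hom}}(I,I)\to\underline{\mathrm{Hom}}(X,Y).$$
The first arrow is an epimorphism, because tensor products and duals are exact. The second sends $\mathrm{id}_I$ to $f$.

Pull back the first arrow along $\mathrm{id}_I:\mathbf 1\to\underline{\mathrm{Hom}}(I,I)$. This gives an epimorphism $U\to\mathbf 1$. The object $U$ is a quotient of a finite sum of objects $[z]$. So some composite $\lambda:[z]\to U\to\mathbf 1$ is nonzero. The corresponding map $[z]\to\underline{\mathrm{Hom}}(Y,X)$ is the required $g$. ∎

**Lemma 4.2.** *Suppose that for each $y\in\mathcal A^{\rm ex}$ there are $w\in\mathcal A$ and a cover of $w\times y$ of nonzero degree. Then $\delta$ extends to a degree function on $\mathcal A^{\rm ex}$.*

*Proof.* A *chart* for a surjection $e:z\to y$ is a cover $x\to y$ together with a cover $p:s\to z\times_yx$ such that $\delta(p)\ne0$. Its *value* is $\delta(s\to x)/\delta(p)$.

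Charts exist: choose a cover $x_0\to y$, apply the hypothesis to $z\times_yx_0$, and put $x=w\times x_0$. Pulling back along any morphism $x_1\to x$ of $\mathcal A$ changes neither the numerator nor the denominator.

*The value depends only on $e$.* Pull two charts back to the fibre product of their bases over $y$. We may then assume they have the same base $x$. Call their covers $p_i:s_i\to z\times_yx$, and let $s$ be the fibre product of $p_1$ and $p_2$. Then
$$\delta(p_2)\,\delta(s_1\to x)=\delta(s\to x)=\delta(p_1)\,\delta(s_2\to x).$$
Define $\delta(e)$ to be the common value. For $e$ in $\mathcal A$, the chart $x=y$, $s=z$ gives the original degree. Identities have degree $1$.

*Pullback invariance.* Given $y_1\to y$, choose a cover $x_1\to y_1\times_yx$. Pulling the chart back along $x_1\to x$ gives a chart for $z\times_yy_1\to y_1$ with the same value.

*Multiplicativity.* Let $e':z'\to z$ be another surjection. Apply the hypothesis to $z'\times_zs$, and replace $(x,s)$ by $(w\times x,w\times s)$. We then have a cover $p':s'\to z'\times_zs$ of nonzero degree. This is a chart for $e'$ with base $s$.

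The composite cover $s'\to z'\times_zs\to z'\times_yx$ has degree $\delta(p')\delta(p)$. To see this, pull back along a cover of $z'\times_yx$; the two arrows become surjections of $\mathcal A$ of degrees $\delta(p')$ and $\delta(p)$. So the composite is a chart for $ee'$, and
$$\delta(ee')=\frac{\delta(s'\to s)\,\delta(s\to x)}{\delta(p')\,\delta(p)}=\delta(e')\,\delta(e).\qquad∎$$

**Proposition 4.3.** *Suppose every morphism of $\mathcal T$ is locally split. Then $\operatorname{char}K=0$, $\mathcal A$ is Mal'cev, and $\delta$ extends to $\mathcal A^{\rm ex}$. Moreover, every morphism $[y]\to[y']$ of $\mathcal T(\mathcal A^{\rm ex},\delta)$ is locally split.*

*Proof.* In each use of (4.1), fix $w\subseteq z$ whose coefficient $\lambda_w$ in $\lambda$ is nonzero.

*The characteristic.* Suppose $\operatorname{char}K=p>0$, and let $x$ be non-terminal. The cyclic shift $\sigma$ of $x^p$ has order $p$. Apply (4.1) to $f=1-\sigma$.

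Composition with powers of $\sigma$ on either side permutes the relations from $z\times x^p$ to $x^p$. The relations $w\otimes\sigma^i$ form one orbit. Projecting (4.1) onto their span gives
$$(1-\sigma)\,g_0\,(1-\sigma)=\lambda_w(1-\sigma)$$
in the commutative algebra $K[\mathbb Z/p]$. This is impossible, since $1-\sigma$ is nonzero and nilpotent.

*The Mal'cev condition.* Let $f=G$ be a relation. The basis element $w\times G$ occurs on the right of (4.1). So there is a relation $s$ occurring in $g$ with
$$G\,s\,(1\otimes G)=\gamma\cdot(w\times G),\qquad\gamma\ne0.\tag{4.2}$$
Let $S$ be the image of $s$ after forgetting the coordinate in $z$. Since $w\to1$ is surjective, (4.2) gives $G\circ S\circ G=G$. Proposition 3.1 now applies.

*The extension.* Let $y=x/\theta$, and take $G=\theta$ in (4.2). By (2.1), $\gamma=\delta(F\to w\times\theta)$, where
$$F=\{(\zeta,a,a',b',b):\ a\,\theta\,a',\ (\zeta,a',b')\in s,\ b'\,\theta\,b\}.$$
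Reflexivity gives $s\subseteq w\times\theta$. Hence $F=(w\times\theta)\times_{w\times y}s$. Since $F\to w\times\theta$ is surjective, $s\to w\times y$ is a cover, and its degree is $\gamma\neq0$. Lemma 4.2 now applies.

*The last assertion.* Given $f:[y]\to[y']$, choose covers $q:x\to y$ and $q':x'\to y'$. Equation (4.1) for the morphism $q'^{\mathsf T}fq$ of $\mathcal T$ reads
$$q'^{\mathsf T}\big(fg'(1\otimes f)-\lambda\otimes f\big)(1\otimes q)=0,\qquad g'=q\,g\,(1\otimes q'^{\mathsf T}).$$
Pullback along a surjection is injective, so the middle factor vanishes. ∎

## 5. Proof of Theorem A

Let $\varepsilon:U\to\mathbf 1$ be nonzero, and let $E\in\mathcal T$. For $n\geq 0$ put $C^n=\mathrm{Hom}(U^{\otimes n},E)$. The differential is $d=\sum_{i=0}^n(-1)^id_i$, where $d_ik=k\circ(1^{\otimes i}\otimes\varepsilon\otimes1^{\otimes(n-i)})$.

**Lemma 5.1.** *The complex $0\to C^0\to C^1\to C^2\to\cdots$ is exact.*

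Exactness at $C^0$ and $C^1$ is known [FLP, Proposition 3.10]. We also need it at $C^2$.

*Proof.* The complex is additive in $E$. If $U$ is a summand of $U'$ and $\varepsilon$ is extended by zero, then the complex for $U$ is a retract of that for $U'$. So we may assume $E=[y]$ and $U=\bigoplus_j[z_j]$.

Then $C^n$ has as basis the subobjects of the products $z_{j_1}\times\dots\times z_{j_n}\times y$. Write $\varepsilon=\sum a_vv$, with $v$ running over the subobjects of the $z_j$. Then $d_ir$ is the sum over $v$ of $a_v$ times the relation obtained from $r$ by inserting the factor $v$ in position $i+1$.

Fix $v_0$ with $a_{v_0}\neq0$. Define $h:C^{n+1}\to C^n$ by $h(v_0\times r)=a_{v_0}^{-1}r$, and let $h$ vanish on all other basis elements. Then $hd_0=1$.

Let $i\geq1$. Inserting $v$ into $r$ in position $i+1$ gives a relation of the form $v_0\times r'$ exactly when $r$ has the form $v_0\times r''$. To see this, project away the inserted factor, using that $v\to1$ is surjective. Therefore $hd_i=d_{i-1}h$. It follows that $hd+dh=1$. ∎

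*Proof of Theorem A.* The implication (1)⇒(2) is clear.

(2)⇒(3). We first show that each nonzero $\varepsilon:U\to\mathbf 1$ has a section. Let $i:E\to U$ be its kernel. The morphism $d(1_U)=\varepsilon\otimes1-1\otimes\varepsilon$ is killed by $\varepsilon$. So it equals $i\gamma$ for some $\gamma:U^{\otimes2}\to E$. Since $i$ is monic, $d\gamma=0$. By Lemma 5.1, $\gamma=d\beta$ for some $\beta:U\to E$.

Thus $d(1_U-i\beta)=0$. By Lemma 5.1 again, $1_U-i\beta=k\varepsilon$ for some $k:\mathbf 1\to U$. Composing with $\varepsilon$ gives $\varepsilon=\varepsilon k\varepsilon$, so $\varepsilon k=1$.

By rigidity, the trace pairings $\mathrm{Hom}(X,Y)\times\mathrm{Hom}(Y,X)\to K$ are therefore perfect. By Lemma 2.1(d), $\omega(x)\neq0$ for all $x\in\mathcal A$.

If $E\to X$ is monic, then $\mathrm{Hom}(E,E)\to\mathrm{Hom}(E,X)$ is injective. Its dual $\mathrm{Hom}(X,E)\to\mathrm{Hom}(E,E)$ is then surjective. So every monomorphism splits. Hence the kernel of any morphism $f$ is a direct summand, and $f$ is a split monomorphism on a complement. Thus every morphism is split.

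By Proposition 4.3, $\operatorname{char}K=0$, $\mathcal A$ is Mal'cev, and $\delta$ extends to $\mathcal A^{\rm ex}$. Lemma 2.1(b) in $\mathcal A^{\rm ex}$ gives
$$\omega(x)=\omega(\theta)\,\omega(x/\theta).\tag{5.1}$$
Hence $\omega(\theta)\ne0$.

(3)⇒(1). Let $y=x/\theta$. Some term of $\omega(\theta)$ is nonzero, so there is a cover $p:v\to y$ with $\delta(p)\ne0$. By Lemma 4.2, $\delta$ extends to $\mathcal A^{\rm ex}$.

Since $pp^{\mathsf T}=\delta(p)\cdot1$, the object $[y]$ is a summand of $[v]$. So the fully faithful functor $\mathcal T\to\mathcal T(\mathcal A^{\rm ex},\delta)$ is an equivalence.

Condition (3) for the full relation on $x$ gives $\omega(x)\neq0$. Then (5.1) gives $\omega(y)\ne0$. Theorem K for $\mathcal A^{\rm ex}$ now gives semisimplicity and the list of simple objects. ∎

## 6. Removing the zeros of ω by base change

In this section $\mathcal A$ is exact and Mal'cev. A surjection is then indecomposable exactly when its kernel pair is an atom in the lattice of equivalence relations.

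For surjections $e:u\to c$ and $\phi:c'\to c$, let $n(e,\phi)$ be the number of surjections $c'\to u$ over $c$.

**Lemma 6.1.** *Let $e$ be indecomposable, and let $e':u'=u\times_cc'\to c'$ be its pullback along a surjection $\phi$. Then $e'$ is indecomposable. The subobjects of $u'$ that surject onto both $u$ and $c'$ are $u'$ itself and the graphs of the surjections $c'\to u$ over $c$. Consequently,*
$$\omega(e')=\omega(e)-n(e,\phi).\tag{6.1}$$

*Proof.* Let $\alpha$ and $\beta$ be the kernel pairs of $u'\to u$ and $e'$. Then $\alpha\cap\beta$ is the diagonal $\Delta$, and $\alpha\vee\beta$ is the kernel pair of $u'\to c$. By modularity, the interval $[\Delta,\beta]$ is isomorphic to $[\alpha,\alpha\vee\beta]$, which has two elements. So $e'$ is indecomposable.

Let $v\subseteq u'$ surject onto both factors. By Goursat's lemma, $v=u\times_dc'$ for a common quotient $d$. Since $v\subseteq u'$, the kernel pair of $u\to d$ is contained in that of $e$. It is therefore either $\Delta$ or the kernel pair of $e$. In the first case $v$ is the graph of a surjection $c'\to u$ over $c$. In the second case $v=u'$.

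The two cases are exclusive, because $e'$ is not invertible. Formula (6.1) now follows from Lemma 2.1(c). ∎

The next statement is purely categorical, but its proof uses (6.1). It is an analogue of Gaschütz's lifting lemma for finite groups.

**Lemma 6.2.** *Let $\mathcal S$ be a finite set of objects. There is an object $w$ with the following property: for every surjection $a\to b$ between members of $\mathcal S$, every surjection $w\to b$ lifts to a surjection $w\to a$.*

*Proof.* Enlarge $\mathcal S$ so that it is closed under quotients, up to isomorphism. It then suffices to treat indecomposable surjections.

Let $\ell(a)$ be the number of equivalence relations on $a$. It drops strictly along non-invertible surjections. Let $L$ be its maximum on $\mathcal S$.

Let $\omega_1$ be the function $\omega$ for the constant degree function $1$ over $\mathbb Q$. Choose $B\in\mathbb N$ such that $|\omega_1(e)-\omega_1(f)|\le B$ for all indecomposable $e,f$ between members of $\mathcal S$. Put $M_k=1+(L-k)B$. Consider the following property of $w$:

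> $P_k$: for every indecomposable $e:u\to c$ in $\mathcal S$ with $\ell(u)\le k$, and every surjection $\phi:w\to c$, we have $n(e,\phi)\ge M_k$.

Property $P_1$ is vacuous, and $P_L$ proves the lemma. Suppose $w$ satisfies $P_{k-1}$ but not $P_k$. Choose $(e,\phi)$ with $\ell(u)=k$ and $n(e,\phi)<M_k$. Put $w'=w\times_cu$. The projection $\rho:w'\to w$ is indecomposable by Lemma 6.1.

*Claim. Every surjection $\psi:w'\to a$ with $a\in\mathcal S$ and $\ell(a)<k$ factors through $\rho$.*

Suppose not, and let $\beta,\gamma$ be the kernel pairs of $\rho,\psi$. Since $\beta$ is an atom, $\beta\cap\gamma=\Delta$. Put $a'=w'/(\beta\vee\gamma)$, with induced surjections $f:a\to a'$ and $\phi':w\to a'$. We may take $a'\in\mathcal S$.

The map $w'\to w\times_{a'}a$ is injective because $\beta\cap\gamma=\Delta$. It is surjective because $\beta\vee\gamma=\beta\circ\gamma$. By modularity, $f$ is indecomposable. So $\rho$ is a pullback of both $e$ and $f$, and (6.1) gives
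$$\omega_1(e)-n(e,\phi)=\omega_1(\rho)=\omega_1(f)-n(f,\phi').$$
Hence $n(e,\phi)\ge M_{k-1}-B=M_k$. This contradiction proves the claim.

By the claim, composition with $\rho$ identifies the surjections from $w$ and from $w'$ onto each member of $\mathcal S$ with $\ell<k$. So $w'$ satisfies $P_{k-1}$. Also, the finite set of pairs $(e,\phi)$ with $\ell(u)=k$ is the same for $w'$ as for $w$.

On passing to $w'$, no number $n(e,\phi)$ decreases. For the chosen pair it increases, because the projection $w'\to u$ does not factor through $\rho$. After finitely many such replacements, $P_k$ holds. ∎

**Proposition 6.3.** *Assume $\operatorname{char}K=0$ and (D). Given finitely many objects $x$, there is an object $w$ such that $\omega(v\to w)\neq0$ for each of these $x$ and each $v\subseteq w\times x$ that surjects onto $w$.*

*Proof.* By Goursat's lemma, every such $v$ has the form $w\times_dx'$, for some $x'\subseteq x$ and surjections $x'\to d$, $w\to d$. Up to isomorphism there are finitely many possible surjections $x'\to d$, and this list does not depend on $w$. Factor each of them into indecomposables.

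Consider one factor $e:u\to c$, together with its surjection $c\to d$. For a surjection $a\to d$, let $e_a:a\times_du\to a\times_dc$ be the pullback of $e$, and put $\nu(a)=\omega(e_a)$. By Lemma 6.1, $e_a$ is indecomposable. By (6.1),
$$\nu(a)-\nu(a')\in\mathbb N\quad\text{for every surjection }a'\to a\text{ over }d.$$

We claim that there is a surjection $d^+\to d$ such that $\nu(a')\ne0$ whenever $a'$ surjects onto $d^+$ over $d$. If $\nu$ never vanishes, take $d^+=d$. Otherwise choose $a$ with $\nu(a)=0$. By (D), $e_a$ is dominated, say using the object $w_1$. Put $d^+=w_1\times a$. By (6.1), $\nu(d^+)$ is a negative integer. The same is then true of $\nu(a')$ for all $a'$ surjecting onto $d^+$. This proves the claim.

Apply Lemma 6.2 to the set of all the objects $d$ and $d^+$. For the resulting $w$, every surjection $w\to d$ lifts to a surjection onto each corresponding $d^+$. By Lemma 2.1(b), $\omega(v\to w)$ is a product of numbers $\nu(w)$, and all of them are nonzero. ∎

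## 7. Proof of Theorem B

**(2)⇒(1).** We use Coulembier's existence theorem [Co, Theorem A]. Call $W$ *strongly faithful* if $\mathrm{ev}:W^\vee\otimes W\to\mathbf 1$ is the cokernel of $\mathrm{ev}\otimes1-1\otimes\mathrm{ev}$. Suppose that for each $f$ there is a strongly faithful $W$ with $W\otimes f$ split. The theorem says that $\mathcal T$ then has an abelian envelope $\mathcal C$. Moreover, $\mathrm{Ind}\,\mathcal C$ is a category of sheaves on $\mathcal T$, in which $\mathcal T$ embeds by the Yoneda functor.

Representable sheaves generate, and objects of $\mathcal C$ are compact in $\mathrm{Ind}\,\mathcal C$. So this envelope has the quotient property. By Lemma 5.1, every nonzero $W$ is strongly faithful, so the theorem applies.

**(1)⇒(3).** By Lemma 4.1 and Proposition 4.3, it remains only to prove (D) in $\mathcal A^{\rm ex}$. Let $e:u\to c$ be indecomposable with $\omega(e)=0$. By Proposition 4.3, the morphism $f=e\pi_u:[u]\to[c]$ is locally split. Put $h=fg:[z\times c]\to[c]$. Then (4.1) reads
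$$(h-\lambda\otimes1_c)(1\otimes e\pi_u)=0.\tag{7.1}$$
We expand in Möbius bases. Choose $w\subseteq z$ such that $\langle w\rangle$ has nonzero coefficient in $\lambda$. Put $t_0=w\times\Delta_c\subseteq z\times c\times c$.

For $w'\subseteq z$, the element $\langle w'\rangle\otimes1_c$ is the sum of the $\langle t\rangle$ over the $t\subseteq z\times\Delta_c$ with image $w'$ in $z$. So $\langle t_0\rangle$ has nonzero coefficient in $\lambda\otimes1_c$.

Precomposition with $1\otimes e\pi_u$ sends $\langle t\rangle$ to the sum of the $\langle v\rangle$ over those $v\subseteq z\times u\times c$ that have image $t$ and surject onto $u$. These sums have disjoint supports for different $t$. The sum for $t_0$ is nonzero, as it contains $v=w\times\mathrm{graph}(e)$. By (7.1), $\langle t_0\rangle$ therefore has nonzero coefficient in $h$.

Write $g=\sum g_s\langle s\rangle$ with $s\subseteq z\times c\times u$. Let $\bar s$ be the image of $s$ in $z\times c\times c$. By Lemma 2.1(a),
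$$h=\sum_{s\text{ surjecting onto }u}g_s\,\omega(s\to\bar s)\,\langle\bar s\rangle .$$
Hence some $s\subseteq(w\times c)\times_cu$ surjects onto both factors and has $\omega(s\to w\times c)\neq0$.

Suppose $e$ were not dominated. Then Lemma 6.1 would force $s$ to be the whole fibre product, with $\omega(s\to w\times c)=\omega(e)-0=0$. This is a contradiction, so $e$ is dominated.

**(3)⇒(2).** First assume that $\mathcal A$ is exact.

For an object $w$, let $\mathcal A_w$ be the category of surjections onto $w$, with all morphisms over $w$. It is regular [K2, §2]. Its subobjects are the subobjects in $\mathcal A$ that surject onto $w$. It is exact and Mal'cev, and its terminal object has no proper subobject. It inherits $\delta$, and the values of $\omega$ on surjections are unchanged. Put $\mathcal T_w=\mathcal T(\mathcal A_w,\delta)$. There is a tensor functor
$$\Phi_w:\mathcal T\to\mathcal T_w,\qquad[x]\mapsto[w\times x],\qquad r\mapsto w\times r .$$
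This is the analogue of restriction to an open subgroup in [HS].

*If $\Phi_w(f)$ is split, then so is $[w]^*\otimes f$.* To prove this, for $s\subseteq w\times x\times y$ define a relation from $w\times x$ to $w\times y$ by
$$\tilde s=\{((a,\xi),(a,\eta)):(a,\xi,\eta)\in s\}.$$
It commutes with each $p_v\otimes1$, and hence with $\pi_w\otimes1$. Also $\tilde s(\pi_w\otimes1)=0$ unless $s$ surjects onto $w$.

The relations $\tilde s$ multiply as in $\mathcal T_w$, except that in $\mathcal T_w$ a composite which does not surject onto $w$ is zero. So the rules $[w\times x]\mapsto[w]^*\otimes[x]$ and $s\mapsto\tilde s(\pi_w\otimes1)$ define a linear functor $\Psi$. It is defined on the full subcategory of summands of sums of the objects $[w\times x]$. We have $\Psi\Phi_w=[w]^*\otimes-$, which proves the assertion.

Now let $f$ be a morphism between summands of $M=\bigoplus_i[x_i]$. Choose $w$ by Proposition 6.3 for the objects $x_i\times x_j$. By Lemma 2.1(d) in $\mathcal A_w$, the algebra $\mathrm{End}(\Phi_wM)$ has no nonzero negligible element. By Theorem K for $\mathcal A_w$, this algebra is semisimple. Hence $\Phi_w(f)$ is split, and so is $[w]^*\otimes f$.

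If $\mathcal A$ is not exact, apply this argument in $\mathcal T(\mathcal A^{\rm ex},\delta)$. It gives $w\in\mathcal A^{\rm ex}$ such that $[w]^*\otimes f$ is split. Choose a cover $q:w'\to w$, and let $j=(q,1):w'\to w\times w'$. Then $j^{\mathsf T}(p_v\otimes1)j=p_{q^{-1}v}$, so
$$j^{\mathsf T}(\pi_w\otimes1)\,j\,\pi_{w'}=\pi_{w'}.$$
Thus $[w']^*$ is a summand of $[w]^*\otimes[w']$. Therefore $[w']^*\otimes f$ is split, and it lies in the full subcategory $\mathcal T$. ∎

## 8. Proof of Theorem C

If (D) holds, apply Theorem B. Suppose it fails. Let $e:u\to c$ be indecomposable and not dominated, with $\omega(e)=0$. We have $\pi_ce\pi_u=e\pi_u$, so $f=e\pi_u$ is a morphism $[u]^*\to[c]^*$.

Exact tensor functors between tensor categories are faithful, so they preserve and reflect epimorphisms. If an abelian envelope existed, then $f$ would become an epimorphism either under all faithful tensor functors to tensor categories or under none. We exhibit one functor of each kind.

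**A functor under which $f$ is an epimorphism.** Let $\mathcal T\subseteq\mathcal C$ be the fully faithful embedding of [FG, Theorem A].

The object $[c]$ is a commutative algebra whose multiplication is the transpose of the diagonal $c\to c\times c$. It is separable, because the diagonal is a bimodule section of the multiplication. The idempotent $\pi_c$ is multiplication by $\langle c\rangle$. So $R=[c]^*$ is a separable commutative algebra with $\mathrm{Hom}(\mathbf 1,R)=\mathbb C$.

By separability, each $R$-module $M$ in $\mathcal C$ is a summand of $R\otimes M$. So the $R$-modules form a rigid abelian monoidal category whose unit has endomorphism ring $\mathbb C$. That unit is simple [DM, Proposition 1.17].

The map $f^{\mathsf T}:R\to[u]^*$ is a nonzero algebra homomorphism. It is therefore a monomorphism in $\mathcal C$, and its dual $f$ is an epimorphism.

**A functor under which $f$ is not an epimorphism.** We restrict and then semisimplify, as is done for classical groups in [EH]. We then take an ultraproduct, following Deligne and Harman [Ha].

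Let $K_0\subset\mathbb C$ be a countable algebraically closed field containing the values of $\delta$. Work over $K_0$ for now. List the objects of $\mathcal A$ up to isomorphism as $x_1,x_2,\dots$, and put $w_n=x_1\times\dots\times x_n\times c$. By Theorem K, $\mathcal D_n=\mathcal T_{w_n}/\mathcal N$ is a tensor category. Let $F_n:\mathcal T\to\mathcal D_n$ be induced by $\Phi_{w_n}$.

For a morphism $\phi:w_n\to x$, regard its graph as a morphism $\gamma_\phi:F_n[x]\to\mathbf 1$. Regard $v\subseteq x$ as a morphism $\mathbf 1\to[x]$. Then $\gamma_\phi F_n(v)$ is $1$ if the image of $\phi$ lies in $v$, and $0$ otherwise.

For large $n$, every subobject of $x$ is the image of some $\phi$. By triangularity, the morphisms $F_n(v)$ are then linearly independent. By rigidity, the same holds for the relations between any two fixed objects.

Now let $\phi:w_n\to c$ be the last projection, and put $u'=w_n\times_cu$. Then $\gamma_\phi F_n(\pi_c)=\gamma_\phi$. This is nonzero in $\mathcal D_n$, because $\gamma_\phi\gamma_\phi^{\mathsf T}=1$.

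On the other hand, $\gamma_\phi F_n(e\pi_u)$ is the sum of the $\langle v\rangle$ over the $v\subseteq u'$ that surject onto both $w_n$ and $u$. Since $e$ is not dominated, Lemma 6.1 shows that this sum is $\langle u'\rangle$ and that $\omega(u'\to w_n)=0$. By Lemma 2.1(d), $\langle u'\rangle$ is negligible. Thus $\gamma_\phi$ is a nonzero morphism out of $F_n([c]^*)$ that kills $F_n(f)$.

Let $\mathcal D$ be the ultraproduct of the $\mathcal D_n$ along a non-principal ultrafilter. It is a tensor category over the ultrapower of $K_0$. That field is algebraically closed and has the cardinality of the continuum. It is therefore isomorphic to $\mathbb C$ over $K_0$.

The structure constants of $\mathcal T$ lie in $K_0$. So $r\mapsto(F_n(r))_n$ extends to a $\mathbb C$-linear tensor functor $\mathcal T\to\mathcal D$. It is faithful by the linear independence above. The morphisms $\gamma_\phi$ show that the image of $f$ is not an epimorphism. ∎

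## 9. Abelian categories and examples

*Proof of Corollary D.* The category of [K1] is $\mathcal T(\mathcal A,\delta)$, where $\delta(e)$ is the product of the $t_\varphi$ over the composition factors of $\ker e$. Abelian categories are exact and Mal'cev.

A surjection $e:u\to c$ is indecomposable exactly when its kernel is a simple object $m_\varphi$. The proper subobjects of $u$ that surject onto $c$ are then the images of the sections of $e$. Therefore
$$\omega(e)=t_\varphi-\#\{\text{sections of }e\}.\tag{9.1}$$
If $e$ has a section, then $u\cong m_\varphi\times c$ over $c$, so $e$ is dominated. Conversely, a morphism $w\oplus c\to u$ over $c$ restricts to a section of $e$.

Thus (D) fails exactly when some non-split $e$ has $\omega(e)=t_\varphi=0$, that is, when some $\varphi$ is bad. Now apply Theorems B and C. ∎

For example, take finite abelian $p$-groups and $K=\mathbb C$. By [K1, §5], $\mathcal T$ interpolates the representations of $GL_n(\mathbb Z_p)$. It has an abelian envelope if and only if $t\neq0$.

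**Example 9.1 (Theorem K fails without exactness).** Let $\operatorname{char}K=0$. Let $\mathcal A$ be the category of pairs $V'\subseteq V$ of finite-dimensional $\mathbb F_q$-vector spaces. It is closed under products and subobjects in the abelian category of linear maps $V'\to V$. So it is regular and Mal'cev.

Fix $a\in K$. For a surjection $e$ with kernel $N'\subseteq N$, put $\delta(e)=a^{\dim N/N'}$, with $0^0=1$. This is a degree function.

For $a\ne0$ it extends to the ambient abelian category, with parameters $a$ for $0\to\mathbb F_q$ and $a^{-1}$ for $\mathbb F_q\to0$. Let $x=(V'\subseteq V)$, with $m=\dim V'$ and $n=\dim V/V'$. Dividing $x$ by its radical $0\subseteq V'$ takes $m$ non-split steps, and the quotient is semisimple. By (9.1) and Lemma 2.1(b),
$$\omega(x)=a^m\prod_{i=0}^{m-1}(a^{-1}-q^i)\prod_{j=0}^{n-1}(a-q^j)=\prod_{i=0}^{m-1}(1-aq^i)\prod_{j=0}^{n-1}(a-q^j).$$
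The first and last expressions are polynomials in $a$, so they also agree at $a=0$.

Take $a=0$. Then every $\omega(x)$ is nonzero, so $\mathcal N=0$. Let $\theta$ be congruence modulo $(0\subseteq\mathbb F_q)$ on the object $(\mathbb F_q\subseteq\mathbb F_q)$. Then $\omega(\theta)=a=0$. By Theorem A, $\mathcal T=\mathcal T/\mathcal N$ is not semisimple. Explicitly, $\theta^2=0$ while $\operatorname{tr}\theta=1$.

If instead $a\notin\{0\}\cup q^{\mathbb Z}$, then (5.1) and Theorem A show that $\mathcal T$ is semisimple, although $\mathcal A$ is not exact.

**Example 9.2 (no envelope, although $\delta$ never vanishes).** Let $\mathcal A$ be the category of finite groups, with $K=\mathbb C$ and $\delta(e)=|\ker e|$. The sign map $e:S_3\to\mathbb Z/2$ is indecomposable, and $\omega(e)=3-3=0$. A surjection $w\times\mathbb Z/2\to S_3$ over $\mathbb Z/2$ would give a transposition that centralises $A_3$. So (D) fails. By Theorem C, $\mathcal T$ has no abelian envelope.
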